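\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Irr}{Irr}

\title{Restriction of Odd Degree Characters of $\fS_n$ on the Abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restriction determines a map from the odd-degree irreducible characters of
$\fS_n$ to those of $\fS_{n-2^k}$. Bessenrodt, Giannelli and Olsson decided
when these maps are surjective and when two of them commute. We give a short
proof of both theorems, which also yields the existence, the images and the
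fibre sizes of the maps. It uses only the Murnaghan--Nakayama rule and basic
properties of the abacus.
\end{abstract}

\section{Introduction}

Let $\Irr_{2'}(\fS_n)$ be the set of irreducible characters of odd degree of
the symmetric group $\fS_n$, and let $2^k\le n$. On restriction to
$\fS_{n-2^k}$, a character $\chi\in\Irr_{2'}(\fS_n)$ has exactly one
irreducible constituent whose degree and multiplicity are both odd. This is
due to Ayyer, Prasad and Spallone \cite{APS} for $k=0$, and to Isaacs,
Navarro, Olsson and Tiep \cite{INOT} in general. Sending $\chi$ to that
constituent gives a map
\[
 f_k=f_k^n\colon\ \Irr_{2'}(\fS_n)\longrightarrow\Irr_{2'}(\fS_{n-2^k}).
\]
Our purpose is to give a simpler proof of the two main theorems of
Bessenrodt, Giannelli and Olsson \cite{BGO} about these maps.

As in \cite{BGO}, the powers of $2$ occurring in the binary expansion of a
number are called its \emph{binary digits}, and numbers with no digit in
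common are called \emph{$2$-disjoint}. Define $d(n,k)\ge0$ by requiring
$2^{k+d(n,k)}$ to be the least digit of $n$ that is at least $2^k$.
Equivalently, $d(n,k)$ is the $2$-adic valuation of $\lfloor n/2^k\rfloor$.

\begin{mainthm}[\cite{BGO}]\label{A}
Let $2^k\le n$. The map $f_k^n$ is surjective precisely when $d(n,k)\le1$, or
$k=0$ and $d(n,k)=2$.
\end{mainthm}

The proof in \cite{BGO} passes through the $2$-core and $2$-quotient towers to
the case $k=0$, quotes that case from \cite[Theorem~2]{APS}, and then
constructs partitions outside the image. We treat all $k$ together. An
interchange of two runners on the abacus strips off the leading digit of $n$,
and repeating it leaves only hook partitions to consider. This describes the
fibres (Theorem~\ref{fibres}). Theorem~\ref{A} is then a count: for
$d=d(n,k)>0$, the proportion of $\Irr_{2'}(\fS_{n-2^k})$ lying in the image is
$\prod_{j=0}^{d-2}2^{-(k+j)}$.

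The second theorem compares the two composites from $\fS_n$ to
$\fS_{n-2^k-2^\ell}$.

\begin{mainthm}[\cite{BGO}]\label{B}
Write $n=2^t+m$ with $0\le m<2^t$, and let $0\le k<\ell$ with
$2^k+2^\ell\le n$. Then $f_kf_\ell=f_\ell f_k$ on $\Irr_{2'}(\fS_n)$ precisely
when $\ell=t$, or $m<2^k$, or $(n,k,\ell)=(6,0,1)$.
\end{mainthm}

In \cite{BGO} the failure of commutativity is obtained from four families of
examples with $k=0$, an induction on $k$, and direct computations for $n\le8$
and $n=12,13$. Here it comes from one obstruction (Lemma~\ref{blocked}),
applied to one family of bead configurations. The exception $n=6$ arises
because the construction has to avoid four residues modulo $2^t$.

No result of \cite{APS,BGO,INOT} is assumed below, not even the existence of
$f_k$, but several ideas come from earlier work. Induction on the leading
digit is the method of \cite{APS}, where it is carried out for $k=0$ on Young
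diagrams. Giannelli, Law and Martin \cite[Section~3]{GLM} study the removal of
one node by comparing adjacent runners, and interchanging runners is a device
of Scopes \cite{Scopes}. The identity \eqref{square} is
\cite[Proposition~4.3]{INOT}, and it has an abacus proof in
\cite[Section~4]{BGO2}. Our Lemma~\ref{swap} is a two-sided form of it, which
controls preimages as well as images. The sequel \cite{BGO2} also determines
the individual characters on which $f_k$ and $f_\ell$ commute; we do not
reprove that finer result.

\section{Notation and background}

A partition $\lambda$ of $n$ is \emph{odd}, written $\lambda\vdash_o n$, if
$\chi^\lambda(1)$ is odd; this includes the empty partition. We write
$\lambda\to_u\mu$ if removing a rim hook of length $u$ (a \emph{$u$-hook})
from $\lambda$ gives $\mu$.

The \emph{bead set} of $\lambda$ is
$B(\lambda)=\{\lambda_i-i+1\mid i\ge1\}\subset\Z$, where $\lambda_i=0$ for
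large $i$. The other integers are \emph{gaps}. For instance
$B((x))=\Z_{<0}\cup\{x\}$ for $x\ge0$. The residue classes modulo $u$ are the
\emph{runners} of the $u$-abacus. We need the following standard facts; see
\cite[Section~2.7]{JK} and \cite[Sections~1--3]{Olsson}.

\begin{itemize}
\item[(H1)] Moving a bead $x$ to a gap $y$ changes the size of the partition
by $y-x$. The relation $\lambda\to_u\mu$ means that $B(\mu)$ arises from
$B(\lambda)$ by moving some bead $x$ to a gap $x-u$.
\item[(H2)] Sliding all beads back along their runners as far as possible
gives the $u$-core $C_u(\lambda)$. In a $u$-core, the beads on each runner
form an initial segment of that runner. So there are exactly $u$ ways of
adding a $u$-hook to a $u$-core: advance the last bead of one runner by $u$.
Every partition of size less than $u$ is a $u$-core.
\item[(H3)] Reading each runner as the bead set of a partition gives the $u$
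components of the $u$-quotient $Q_u(\lambda)$. Core and quotient may be
prescribed freely, they determine $\lambda$, and $|\lambda|$ is
$|C_u(\lambda)|$ plus $u$ times the total size of the components. Adding or
removing a $uv$-hook amounts to adding or removing a $v$-hook in one
component, with the core unchanged.
\end{itemize}

Throughout the paper we put
\[
 h=2^k\le n,\qquad n=q+m,\qquad q=2^t,\qquad 0\le m<q,\qquad d=d(n,k).
\]
For a partition $\alpha$ of size less than $q$, let $X(\alpha)$ be the set of
the $q$ partitions obtained by adding a $q$-hook to $\alpha$.

The three statements in this section are known (compare
\cite[Proposition~4.2]{INOT}, \cite[Section~3.1]{BGO2} and \cite{Mac}). We
include their short proofs.

\begin{lem}\label{mult}
Let $\lambda\vdash n$ and $\mu\vdash n-h$. The multiplicity of $\chi^\mu$ in
the restriction of $\chi^\lambda$ to $\fS_{n-h}$ is odd if and only if
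$\lambda\to_h\mu$.
\end{lem}

\begin{proof}
In the ring of symmetric functions over $\Z$, the multiplicity is the
coefficient of the Schur function $s_\lambda$ in $p_1^hs_\mu$. As $h$ is a
power of $2$, the power sums satisfy $p_1^h\equiv p_h\pmod 2$. Finally,
$p_hs_\mu=\sum_{\lambda\to_h\mu}\pm s_\lambda$ by the Murnaghan--Nakayama rule
\cite[I.3, Example~11]{MacBook}.
\end{proof}

\begin{lem}\label{parity}
Let $u$ be a power of $2$. A partition $\lambda$ is odd if and only if
$C_u(\lambda)$ is an odd partition of size less than $u$ and the number of
chains $\lambda\to_u\cdots\to_uC_u(\lambda)$ is odd.
\end{lem}

\begin{proof}
If $|\lambda|\ge u$, then
$\chi^\lambda(1)\equiv\sum_{\lambda\to_u\mu}\chi^\mu(1)\pmod2$ by
Lemma~\ref{mult}. Apply this $\lfloor|\lambda|/u\rfloor$ times. Every chain of
that length ends in a partition of size less than $u$, which must be
$C_u(\lambda)$.
\end{proof}

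\begin{cor}\label{leading}
The set of odd partitions of $n$ is the disjoint union of the sets $X(\alpha)$
with $\alpha\vdash_o m$. Consequently the number $N(n)$ of odd partitions of
$n$ is the product of the binary digits of $n$.
\end{cor}

\begin{proof}
Take $u=q$ in Lemma~\ref{parity}. This gives the first claim, and hence
$N(n)=qN(m)$.
\end{proof}

\section{Surjectivity and fibres}

By Lemma~\ref{mult}, we have to understand the relation $\to_h$ between odd
partitions. The first lemma will deal with the case $m\ge h$, and the second
with the case $m<h$.

\begin{lem}\label{swap}
Suppose that $m\ge h$, and let $\alpha\vdash m$ and $\beta\vdash m-h$. If
$\alpha\to_h\beta$, then the relation $\to_h$ is a bijection from $X(\alpha)$
to $X(\beta)$. If not, it relates no element of $X(\alpha)$ to an element of
$X(\beta)$.
\end{lem}

\begin{proof}
We use the $q$-abacus, noting that $\alpha$ and $\beta$ are $q$-cores. Suppose
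that $\lambda\to_h\mu$ with $\lambda\in X(\alpha)$ and $\mu\in X(\beta)$. As
$h<q$, the move takes a bead from some runner $R$ to the different runner
$R-h$. Sliding the beads back, we see that $\beta$ arises from $\alpha$ by
moving the last bead of $R$ to the first gap of $R-h$. This move has length
$|\alpha|-|\beta|=h$. Thus $\alpha\to_h\beta$, and the bead moved in $\alpha$
lies on the same runner as the bead moved in $\lambda$.

Now suppose that $\alpha\to_h\beta$, by the move from $x$ to $x-h$. Record the
contents of the two runners involved by
\[
 I(\lambda)=\{j\mid x+jq\in B(\lambda)\},\qquad
 J(\lambda)=\{j\mid x-h+jq\in B(\lambda)\}.
\]
For $\alpha$ and $\beta$ these sets are initial segments of $\Z$, and the move
transfers the element $0$ from $I$ to $J$. Therefore
\[
 I(\alpha)=J(\beta)=\Z_{\le0},\qquad J(\alpha)=I(\beta)=\Z_{<0}.
\]
So interchanging the contents of the two runners turns $\alpha$ into $\beta$,
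and by (H2) it gives a bijection $\sigma\colon X(\alpha)\to X(\beta)$.

Let $\lambda\in X(\alpha)$. The sets $I(\lambda)$ and $J(\lambda)$ are
$\Z_{\le0}$ and $\Z_{<0}$, except that in at most one of them the largest
element has been increased by $1$. In each of the three cases $I(\lambda)$
consists of $J(\lambda)$ and one further element. Hence exactly one bead of
$\lambda$ on the runner of $x$ can be moved back by $h$, and moving it
interchanges the contents of the two runners. Thus
$\lambda\to_h\sigma(\lambda)$, and by the first paragraph $\lambda$ is related
to no other element of $X(\beta)$.
\end{proof}

Next let $m<h$, so that $q=2^dh$. For $\kappa\vdash_o m$, $0\le i<h$ and
$a,b\ge0$, let $[a,b]_{\kappa,i}$ be the partition with $h$-core $\kappa$
whose $h$-quotient has the hook $(a+1,1^b)$ in position $i$ and is empty
elsewhere. We omit $\kappa$ and $i$ when they stay fixed.

\begin{lem}\label{hooks}
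Suppose that $m<h$.
\begin{itemize}
\item[(i)] The odd partitions of $n$ are the $[a,b]_{\kappa,i}$ with
$a+b=2^d-1$.
\item[(ii)] For any $a,b\ge0$, the partition $[a,b]_{\kappa,i}$ is odd if and
only if $a$ and $b$ are $2$-disjoint.
\end{itemize}
\end{lem}

\begin{proof}
By (H3), adding a $q$-hook to the $h$-core $\kappa$ puts a hook partition of
$2^d$ into one component of the quotient. So (i) is Corollary~\ref{leading}.
There are $\binom{a+b}{a}$ chains $[a,b]\to_h\cdots\to_h\kappa$, one for each
standard tableau of shape $(a+1,1^b)$. So (ii) follows from
Lemma~\ref{parity} and Lucas' theorem.
\end{proof}

For $\mu\vdash_o n-h$, let $e(\mu,h)$ be the number of $\lambda\vdash_o n$
with $\lambda\to_h\mu$. Part~(i) of the next theorem, together with
Lemma~\ref{mult}, shows that the map $f_k$ of the introduction exists. We
regard it as a map on odd partitions, so that $e(\mu,h)$ is the size of the
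fibre over $\mu$.

\begin{thm}\label{fibres}
Let $\lambda\vdash_o n$ and $\mu\vdash_o n-h$.
\begin{itemize}
\item[(i)] There is exactly one odd partition $f_k(\lambda)$ with
$\lambda\to_hf_k(\lambda)$.
\item[(ii)] If $d=0$, then $e(\mu,h)=h$.
\item[(iii)] If $d>0$, then $e(\mu,h)=2$ when some component of
$Q_h(C_{2^dh}(\mu))$ is a hook partition of $2^d-1$, and $e(\mu,h)=0$
otherwise.
\end{itemize}
Moreover, if $m\ge h$, then
\begin{equation}\label{square}
 C_q(f_k(\lambda))=f_k(C_q(\lambda)).
\end{equation}
\end{thm}

\begin{proof}
We argue by induction on $n$.

\emph{Case 1: $m\ge h$.} Corollary~\ref{leading} applies to $n$ and to $n-h$
with the same $q$. By Lemma~\ref{swap}, the map $C_q$ matches the odd
partitions obtained by removing an $h$-hook from $\lambda$ bijectively with
those obtained by removing one from $C_q(\lambda)$. This gives (i) by
induction, and also \eqref{square}. The same lemma, read from $X(\beta)$ to
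$X(\alpha)$, gives $e(\mu,h)=e(C_q(\mu),h)$. Since $d(m,k)=d$ and $2^dh$
divides $q$, replacing $\mu$ by $C_q(\mu)$ changes neither $d$ nor the
$2^dh$-core. So (ii) and (iii) follow by induction.

\emph{Case 2: $m<h$.} If $d=0$, then $h=q$ and Corollary~\ref{leading} gives
(i) and (ii). Let $d>0$, and write $\lambda=[a,b]$ with $a+b=2^d-1$. Then $a$
and $b$ are $2$-disjoint and exactly one of them is odd. Removing an $h$-hook
means lowering $a$ or $b$ by $1$. Lowering the odd entry keeps the entries
$2$-disjoint, whereas lowering the even entry makes both of them odd. So (i)
follows from Lemma~\ref{hooks}(ii).

For (iii), note that $|\mu|=(2^d-1)h+m<2^dh$, so $\mu$ is its own $2^dh$-core.
In view of this size and Lemma~\ref{parity}, the condition in (iii) says
exactly that $\mu=[a,b]_{\kappa,i}$ for some $\kappa$, $i$ and $a+b=2^d-2$. We
have just seen that every partition in the image has this form. If $\mu$ has
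this form, then by Lemma~\ref{hooks}(i) its preimages are $[a+1,b]$ and
$[a,b+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $d=0$, then $f_k$ is surjective by Theorem~\ref{fibres}(ii). Let $d>0$. All
non-empty fibres have size $2$, so the image has $N(n)/2$ elements.
Subtracting $h$ from $n$ replaces the digit $2^dh$ by the digits
$h,2h,\dots,2^{d-1}h$. By Corollary~\ref{leading},
\begin{equation}\label{proportion}
 \frac{|\operatorname{im}f_k^n|}{N(n-h)}
 =\frac{2^{d-1}h}{h\cdot2h\cdots2^{d-1}h}
 =\prod_{j=0}^{d-2}\frac1{2^jh}.
\end{equation}
This equals $1$ if and only if $d=1$, or $d=2$ and $h=1$.
\end{proof}

\begin{rem}
In \cite[Theorem~3.5 and Corollary~3.6]{BGO} the image is described by asking
for a component $\gamma$ of $Q_h(\mu)$ such that
$|\gamma|\equiv2^d-1\pmod{2^{d+1}}$ and $C_{2^d}(\gamma)$ is a hook. This is
the condition in Theorem~\ref{fibres}(iii). Indeed, by (H3) the components of
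$Q_h(C_{2^dh}(\mu))$ are the partitions $C_{2^d}(\gamma)$. As $2^dh$ is not a
digit of $n-h$, Lemma~\ref{parity} gives $|C_{2^{d+1}h}(\mu)|<2^dh$. Hence
$C_{2^{d+1}}(\gamma)$ has size less than $2^d$ and equals $C_{2^d}(\gamma)$.
So $|C_{2^d}(\gamma)|$ is the remainder of $|\gamma|$ modulo $2^{d+1}$.
\end{rem}

\begin{exa}
For $n=19$ and $k=2$ we have $d=2$, $N(19)=32$ and $N(15)=64$. The image of
$f_2^{19}$ consists of $16$ of the $64$ odd partitions of $15$, in agreement
with \eqref{proportion}.
\end{exa}

\section{Commutativity of the maps $f_k$ and $f_\ell$}

In this section $g=2^\ell$, where $h<g$ and $h+g\le n$. We begin with the two
general situations in which the maps commute. The second argument is the
computation with hooks from \cite[Lemma~4.3]{BGO}, carried out in the
$h$-quotient.

\begin{lem}\label{commute}
If $g=q$ or $m<h$, then $f_kf_\ell=f_\ell f_k$ on the odd partitions of $n$.
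\end{lem}

\begin{proof}
If $g=q$, then $m\ge h$, and $f_\ell$ is the map $C_q$ on the odd partitions
of both $n$ and $n-h$. So the claim is \eqref{square}.

If $m<h$, then $g<q=2^dh$. An odd partition of $n$ is $[a,b]$ with
$a+b=2^d-1$, so each of $1$ and $g/h$ is a digit of exactly one of $a$ and
$b$. For any $2$-disjoint pair of entries, deleting a digit $2^j$ from the
entry containing it removes a $2^jh$-hook and leaves an odd partition, by (H3)
and Lemma~\ref{hooks}(ii). This operation is therefore $f_{k+j}$. Thus both
composites delete the digits $1$ and $g/h$.
\end{proof}

All our examples of non-commutativity rest on the following observation.

\begin{lem}\label{blocked}
Let $\lambda\vdash_o n$. Suppose that $f_k$ and $f_\ell$ move the same bead
$x$ of $\lambda$, and that $x-g-h$ is also a bead of $\lambda$. Then
$f_\ell f_k(\lambda)\ne f_kf_\ell(\lambda)$.
\end{lem}

\begin{proof}
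In $f_k(\lambda)$ both $x-h$ and $x-h-g$ are beads, so $x-h$ is still a bead
in $f_\ell f_k(\lambda)$. In $f_\ell(\lambda)$ both $x-h$ and $x$ are gaps, so
$x-h$ is still a gap in $f_kf_\ell(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{commute} we may assume that $g<q$ and $m\ge h$. For $0\le r<q$
put
\[
 A_r=\big(\Z_{<0}\setminus\{r-q\}\big)\cup\{r\}.
\]
If $x<q$ and $x\notin A_r$, then $A_r\cup\{x\}$ is the bead set of an odd
partition of $q+x$. Indeed, for $x\ge0$ it is obtained by adding a $q$-hook to
the one-row partition $(x)$, and Corollary~\ref{leading} applies. Otherwise
$x=r-q$, and it is the bead set of $(r)$.

It suffices to find $r$ with
\begin{equation}\label{choice}
 m,\ m-h,\ m-g\notin A_r\qquad\text{and}\qquad m-g-h\in A_r.
\end{equation}
For then the partition of $n$ with bead set $A_r\cup\{m\}$ is odd, and it
stays odd when the bead $m$ is moved to $m-h$ or to $m-g$. So $f_k$ and
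$f_\ell$ both move this bead, and Lemma~\ref{blocked} applies.

We choose $r$ according to the signs of $m-g$ and $m-g-h$.
\begin{itemize}
\item If $m\ge g+h$, take $r=m-g-h$. The other three numbers in
\eqref{choice} exceed $r$.
\item If $m<g$, take $r=q+m-g$. Then $0\le m-h<m<r$, the number $m-g$ is the
only negative integer outside $A_r$, and $m-g-h$ is negative.
\item If $g\le m<g+h$, then $m-g-h$ is the only negative number in
\eqref{choice}. So any $r\notin\{m,\,m-h,\,m-g,\,q+m-g-h\}$ will do, and there
is such an $r$ when $q>4$.
\end{itemize}
Since $h<g<q$, the only case left is $q=4$, $g=2$, $h=1$, $m=2$, that is,
$(n,k,\ell)=(6,0,1)$. Up to conjugation, the odd partitions of $6$ and their
images are
\[
\begin{array}{c|cccc}
 \lambda      &(6)&(5,1)&(4,2)&(3,3)\\ \hline
 f_0(\lambda) &(5)&(5)  &(3,2)&(3,2)\\
 f_1(\lambda) &(4)&(3,1)&(4)  &(3,1)
\end{array}
\]
Now $f_1$ sends $(5)$ and $(3,2)$ to $(3)$, and $f_0$ sends $(4)$ and $(3,1)$
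to $(3)$. Conjugation preserves degrees and hook removal, so $f_0f_1=f_1f_0$
in this case.
\end{proof}

\begin{exa}
For $k=0$, the choice made when $m<g$ gives the partition
$(n-g,m+1,1^{g-m-1})$ used in Case~2 of \cite[Lemma~4.5]{BGO}. For
$(n,k,\ell)=(12,1,2)$, which needs a separate computation in \cite{BGO}, we
may take $r=7$. This gives $\lambda=(7,5)$, with $f_2f_1(\lambda)=(3,3)$ and
$f_1f_2(\lambda)=(5,1)$.
\end{exa}

\end{document}
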